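\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,slashed,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ctr}{c_{\mathrm{trial}}}
\newcommand{\Cov}{\mathrm{Cov}}
\numberwithin{equation}{section}

\title{\bf A proof of $c$-extremization for\\ $\mathcal N=(2,0)$ $AdS_3$ solutions of M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive $c$-extremization from the Killing spinor equations for every compact, source-free $\mathcal N=(2,0)$ $AdS_3\times M_8$ solution of eleven-dimensional supergravity. The leading central charge is the unique critical value of a quadratic function that depends only on a torus action, the charge of the Killing spinor, the magnetic flux class and the Page charges. The trial R-symmetry mixes with isometries as well as with three-form currents, and no restriction is placed on the topology, the $G$-structure or the electric periods. For quantized flux and $b_1(M_8)=0$ the central charge is always rational. For $S^2$ bundles over six-manifolds we remove the assumptions under which the known flux formula was derived. When the base is the product of a Riemann surface and a toric del Pezzo surface, we obtain a closed formula in which the Futaki invariant forces the R-symmetry to act on the base.
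\end{abstract}

\newpage
\tableofcontents

\section{Introduction}\label{sec:intro}

The central charge of a two-dimensional $\mathcal N=(2,0)$ SCFT is fixed by its 't Hooft anomalies. One writes a trial R-symmetry as a combination of the Abelian currents and extremizes its anomaly \cite{BB1,BB2}. If the theory has an $AdS_3\times M_8$ dual in M-theory, the same number is, at leading order, the warped volume of $M_8$. Holography therefore predicts that this volume, although defined by a solution of non-linear PDEs, always solves a finite-dimensional extremal problem in topology. The corresponding statement is known for type IIB solutions with only five-form flux \cite{CGMS}, and within three-dimensional gauged supergravity \cite{KOC}. For general M-theory backgrounds it was raised as an open problem in \cite{Ashmore}.

Equivariant localization \cite{BGS1} has produced much evidence for it. For wrapped M5-branes it gives the central charge as a function of the R-symmetry vector, which is then extremized \cite{BGS2,BGS3} (see also \cite{CFMZ}). As noted in \cite{BGS3}, the class of geometries being varied in this last step was not identified. Matt\'e Gregory, Notman and Sparks \cite{GNS} constructed equivariantly closed forms for general $\mathcal N=(2,0)$ solutions with exact electric flux. For an $S^2$ bundle over a six-manifold $B_6$ they obtained a closed flux formula for the central charge, assuming that the R-symmetry only rotates the fibre, that two complex bilinears $S$ and $P$ vanish, and that a cup product map is invertible. Matt\'e Gregory \cite{Gregory} then showed that this formula agrees with the result of extremizing the inflow anomaly of \cite{BBMN} over the three-form currents, and computed corrections to it. There the inflow and the extremization are inputs. Chae \cite{Chae} extended localization to non-exact electric flux. The volume then receives extra contributions from cuts in $M_8$, which in general involve local data of the solution.

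In this paper we prove the extremal principle for all compact solutions. Let $G_4$ be the magnetic flux on $M_8$ and $G_7$ the dual of the electric flux, and let $T$ be a torus of symmetries containing the R-symmetry. A current is a pair $v=(k,w)$, where $k$ is a Killing vector generated by $T$ and $w$ is a two-form with $\dd w=\iota_kG_4$. With $\Lambda=(2\pi\ell_p)^3$, we define
\begin{equation}\label{introB}
\cB(v,v')=-\frac{4\pi^2}{\Lambda^3}\int_{M_8}\Big[G_4\wedge w\wedge w'+(\iota_kw'+\iota_{k'}w)\wedge G_7\Big]\,.
\end{equation}
This pairing depends on the fluxes only through $[G_4]$ and the Page charges. The Killing spinor defines a particular current $R$, and has some charge $r(v)$ under each current, with $r(R)=1$. Our main result is the identity
\begin{equation}\label{intromain}
\cB(R,v)=\frac{c^{(0)}}{3}\,r(v)\qquad\text{for every current } v\,,
\end{equation}
where $c^{(0)}$ is the holographic central charge. It follows that $R$ is a critical point of $\ctr(v)=3\cB(v,v)$ on the hyperplane $r(v)=1$, and that every critical point has value $c^{(0)}$. The proof uses a single solution. It needs no off-shell family of geometries, and no input from the dual field theory.

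Under an exactness condition, which holds for example if $b_1(M_8)=0$, the trial function becomes
\begin{equation}
\ctr=-\int_{M_8}\fg^3\,,
\end{equation}
with $\fg$ an arbitrary equivariant completion of $G_4/\Lambda$. This is the cubic inflow anomaly of \cite{BBMN}, and it can be computed by localization. We deduce that $c^{(0)}$ is rational when the flux is quantized. For $S^4$ bundles, we deduce that $c^{(0)}$ is the extremum of the integrated large $N$ anomaly polynomial of the M5-brane, for any base and any twist.

We then consider $S^2$ bundles. When the R-symmetry rotates only the fibre, we show that the formula of \cite{GNS} holds for arbitrary $S$ and $P$, and we determine $c^{(0)}$ in all the degenerate cases. The R-symmetry need not act in this way, however. For $B_6=\Sigma_g\times B_4$, with $B_4$ a toric del Pezzo surface and fluxes along the canonical class, we find
\begin{equation}\label{introdP}
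c^{(0)}=3qN^2d_B\left[\frac{3s^2+1+2\nu}{3s^2-3-2\nu-\nu^2}-\frac{\beta}{2(3s^2-3-2\nu)}\right]^{-1}\,.
\end{equation}
Here $q,N,s$ are flux parameters, $\nu=(2-2g)N/q$, and $d_B$ is the degree of $B_4$. The number $\beta$ is a norm of the Futaki invariant of $B_4$. It vanishes for K\"ahler--Einstein surfaces, where \eqref{introdP} reduces to the formula of \cite{GNS}. It equals $1/11$ for $dP_1$ and $32/409$ for $dP_2$, and in these two cases the R-symmetry of any torus-invariant solution must act on $B_4$. Like all the formulae in this paper, \eqref{introdP} applies to solutions that exist; we do not prove existence.

Section~\ref{sec:general} defines the pairing, proves \eqref{intromain} and derives its general consequences. Sections~\ref{sec:S4} and~\ref{sec:S2} treat $S^4$ and $S^2$ bundles. Section~\ref{sec:examples} derives \eqref{introdP} and tests the formalism against explicit solutions, and section~\ref{sec:discussion} discusses its limits. The two bilinear identities on which the proof rests are derived in appendix~\ref{app}.

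\section{General analysis}\label{sec:general}

\subsection{\texorpdfstring{$AdS_3\times M_8$}{AdS3 x M8} solutions}

Our conventions are those of \cite{GNS}. The eleven-dimensional fields are
\begin{equation}
\dd s^2_{11}=\ex^{2\lambda}\left(\dd s^2_{AdS_3}+\dd s^2_{M_8}\right)\,,\qquad
G=\ex^{3\lambda}F+\vol_{AdS_3}\wedge\ex^{3\lambda}f\,,
\end{equation}
with $AdS_3$ of unit radius. Throughout, $M_8$ is compact, connected and without boundary, and the fields are smooth. For two $p$-forms we write $\alpha\cdot\alpha'=\frac{1}{p!}\alpha_{m_1\cdots m_p}\alpha'^{\,m_1\cdots m_p}$, and the Hodge star obeys $*\alpha\wedge\alpha'=\alpha\cdot\alpha'\,\vol_8$. In terms of
\begin{equation}
G_4\equiv\ex^{3\lambda}F\,,\qquad G_7\equiv\ex^{6\lambda}*f\,,
\end{equation}
the flux equations that we need are
\begin{equation}\label{flux}
\dd G_4=0\,,\qquad \dd G_7+\tfrac12G_4\wedge G_4=0\,.
\end{equation}
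In particular $\int_{M_8}G_4^2=0$. The leading central charge \cite{BH} is
\begin{equation}\label{cdef}
c^{(0)}=\frac{3}{2^5\pi^7\ell_p^9}\int_{M_8}\ex^{9\lambda}\vol_8=\frac{48\pi^2}{\Lambda^3}\int_{M_8}\ex^{9\lambda}\vol_8>0\,.
\end{equation}

\subsection{Supersymmetry}\label{sec:susy}

An $\mathcal N=(2,0)$ solution has a complex spinor $\epsilon$ on $M_8$, with $\bar\epsilon\epsilon=1$ and $\bar\epsilon^c\epsilon=0$, satisfying equations (2.14) and (2.15) of \cite{Ashmore}. In our normalization these read
\begin{align}
\nabla_m\epsilon=\mathcal A_m\epsilon&\equiv\Big[-\tfrac1{24}F_{mnpq}\gamma^{npq}+\tfrac14f^n\gamma_{nm}\gamma_9+\tfrac12\gamma_m\gamma_9\Big]\epsilon\,,\label{KSE}\\
0&=\Big[3\slashed{\partial}\lambda-\tfrac12\slashed F-\slashed f\gamma_9+3\gamma_9\Big]\epsilon\,.\label{AKSE}
\end{align}
The gamma matrices are real and symmetric, $\gamma_9=\gamma_1\cdots\gamma_8$, $\vol_8=e^{1\cdots8}$, and $\slashed\alpha=\frac1{p!}\alpha_{m_1\cdots m_p}\gamma^{m_1\cdots m_p}$. We use four real bilinears,
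\begin{equation}\label{bilinears}
\xi^\flat=-\tfrac{\ii}{2}\bar\epsilon\gamma_9\gamma_{(1)}\epsilon\,,\quad
J=-\ii\bar\epsilon\gamma_{(2)}\epsilon\,,\quad
\omega=-\ii\bar\epsilon\gamma_9\gamma_{(2)}\epsilon\,,\quad
\varphi=-\ii\bar\epsilon\gamma_{(3)}\epsilon\,,
\end{equation}
and set $W\equiv\ex^{3\lambda}\omega$. It is shown in \cite{Ashmore} that $\xi$ is a Killing vector preserving $\lambda$, $F$ and $f$, and that
\begin{equation}\label{xifacts}
\mathcal L_\xi\epsilon=\tfrac{\ii}{2}\epsilon\,,\qquad \dd W=-2\,\iota_\xi G_4\,.
\end{equation}
Here $\mathcal L_k=\nabla_k+\frac14\nabla_mk_n\gamma^{mn}$ is the spinor Lie derivative. We also need the divergence of $J$,
\begin{equation}\label{divJ}
\nabla^m\left(\ex^{9\lambda}J_{mn}\right)=-4\,\ex^{9\lambda}\xi_n\,,
\end{equation}
and the divergence of $\varphi$, which says that for every two-form $w$
\begin{equation}\label{divphi}
\int_{M_8}\ex^{6\lambda}\,\dd w\cdot\varphi\,\vol_8=\int_{M_8}\Big[-G_4\wedge W\wedge w+2\,\iota_\xi w\wedge G_7\Big]\,.
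\end{equation}
These are equations (2.44) and (2.42) of \cite{Ashmore}. Since their coefficients matter, we rederive both in appendix~\ref{app}. We place no condition on the bilinears $S=\bar\epsilon^c\gamma_9\epsilon$ and $P=\bar\epsilon^c\gamma_{(1)}\epsilon$.

Now let $T$ be a torus acting on $M_8$ and preserving the metric, $\lambda$, $F$ and $f$. We require that its Lie algebra $\ft$ contains $\xi$, and that the spinor has definite charge,
\begin{equation}\label{charge}
\mathcal L_k\epsilon=\ii\,r(k)\,\epsilon\,,\qquad k\in\ft\,.
\end{equation}
The forms \eqref{bilinears} are then $T$-invariant. The closure of the flow of $\xi$ is always such a torus. If there is no further supersymmetry then \eqref{charge} is automatic for any torus of symmetries, because the torus rotates the real two-plane of Killing spinors.

The linear function $r$ is a discrete datum. A $2\pi$-periodic generator acts on spinors as $\pm1$ after one period, so its charge lies in $\frac12\Z$. Moreover, at a fixed point of $T$ with tangent weights $b_1,\ldots,b_4$, the operator $\mathcal L_k$ is algebraic with eigenvalues $\frac{\ii}{2}\sum_i\pm b_i(k)$. Since $\epsilon$ is nowhere zero,
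\begin{equation}\label{weights}
r=\tfrac12\sum_{i=1}^4\sigma_ib_i
\end{equation}
for some signs $\sigma_i$, which may depend on the fixed point.

\subsection{Trial R-symmetries}\label{sec:trial}

A \emph{current} is a pair $v=(k,w)$, with $k\in\ft$ and $w$ a $T$-invariant two-form, such that
\begin{equation}\label{current}
\dd w=\iota_kG_4\,.
\end{equation}
We identify $w\sim w+\dd\eta$ for invariant one-forms $\eta$. The currents form a finite-dimensional vector space $\cV$, with
\begin{equation}\label{sequence}
0\longrightarrow H^2(M_8,\R)\longrightarrow\cV\longrightarrow\ft_0\longrightarrow0\,,\qquad
\ft_0\equiv\{k\in\ft:[\iota_kG_4]=0\}\,.
\end{equation}
The first term describes the gauge fields that descend from the three-form. We write $r(v)\equiv r(k)$. By \eqref{xifacts}, supersymmetry supplies the current
\begin{equation}
R\equiv(2\xi,-W)\,,\qquad r(R)=1\,.
\end{equation}
A \emph{trial R-symmetry} is any current with $r(v)=1$, and its trial central charge is
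\begin{equation}\label{ctrial}
\ctr(v)\equiv3\cB(v,v)=-\frac{12\pi^2}{\Lambda^3}\,\mathcal Q\,,\qquad
\mathcal Q\equiv\int_{M_8}\Big[G_4\wedge w^2+2\,\iota_kw\wedge G_7\Big]\,,
\end{equation}
with $\cB$ the symmetric pairing \eqref{introB}. Note that $\iota_kw$ is closed, since $\dd\iota_kw=-\iota_k\dd w=0$.

We first check that $\mathcal Q$ is well defined on $\cV$. Under $\delta w=\dd\eta$ we have $\delta(\iota_kw)=-\dd\iota_k\eta$. Integrating by parts and using \eqref{flux} and \eqref{current} gives
\begin{equation}
\delta\mathcal Q=\int_{M_8}\Big[\eta\wedge\iota_k(G_4^2)-(\iota_k\eta)\,G_4^2\Big]=-\int_{M_8}\iota_k\left(\eta\wedge G_4^2\right)=0\,,
\end{equation}
because a nine-form on $M_8$ vanishes.

Next we show that $\mathcal Q$ is topological. For invariant forms $C_3$ and $C_6$, the variation
\begin{equation}\label{gauge}
\delta G_4=\dd C_3\,,\qquad\delta G_7=-C_3\wedge G_4+\dd C_6\,,\qquad\delta w=-\iota_kC_3
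\end{equation}
preserves \eqref{flux} and \eqref{current}, and leaves $\iota_kw$ unchanged. The $C_6$ term drops out of $\delta\mathcal Q$ since $\iota_kw$ is closed. Integrating $\dd C_3\wedge w^2$ by parts, the other terms give
\begin{align}
\delta\mathcal Q&=2\int_{M_8}\Big[C_3\wedge w\wedge\iota_kG_4-\iota_kC_3\wedge w\wedge G_4+C_3\wedge\iota_kw\wedge G_4\Big]\nonumber\\
&=-2\int_{M_8}\iota_k\left(C_3\wedge w\wedge G_4\right)=0\,.
\end{align}
Any two invariant representatives of $[G_4]$ differ by $\dd C_3$ with $C_3$ invariant, and we may integrate \eqref{gauge} along the straight line joining them. This gives a linear isomorphism between the two spaces of currents which preserves $k$ and $\mathcal Q$. Once a representative of $[G_4]$ is fixed, \eqref{flux} determines $G_7$ up to a closed form, and only the class of that form in $H^7(M_8,\R)$ affects $\mathcal Q$. These $b_1(M_8)$ parameters are the Page charges. Thus $(\cV,\cB)$ is determined by the $T$-action on the oriented manifold $M_8$, the class $[G_4]$ and the Page charges.

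\subsection{Extremization}\label{sec:proof}

We now prove \eqref{intromain}. Let $v=(k,w)$ be any current. From the definition of the pairing,
\begin{equation}
-\frac{\Lambda^3}{4\pi^2}\,\cB(R,v)=\int_{M_8}\Big[-G_4\wedge W\wedge w+2\,\iota_\xi w\wedge G_7\Big]+\int_{M_8}G_7\wedge\iota_kW\,.
\end{equation}
The first integral is the right hand side of \eqref{divphi}. Substituting $\dd w=\ex^{3\lambda}\iota_kF$ in that identity eliminates $w$, and leaves
\begin{equation}\label{step1}
-\frac{\Lambda^3}{4\pi^2}\,\cB(R,v)=\int_{M_8}\ex^{9\lambda}\Big[\iota_kF\cdot\varphi+f\cdot\iota_k\omega\Big]\vol_8\,.
\end{equation}

The same combination appears in the charge of the spinor. Indeed $r(k)=\mathrm{Im}(\bar\epsilon\,\mathcal L_k\epsilon)$ at every point, and inserting \eqref{KSE} and \eqref{bilinears} gives
\begin{equation}\label{step2}
r(k)=-\tfrac14\Big[\iota_kF\cdot\varphi+f\cdot\iota_k\omega\Big]-k\cdot\xi+\tfrac14J^{mn}\nabla_mk_n\,.
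\end{equation}
We multiply by $\ex^{9\lambda}$ and integrate over $M_8$. By \eqref{divJ},
\begin{equation}
\int_{M_8}\ex^{9\lambda}J^{mn}\nabla_mk_n\,\vol_8=4\int_{M_8}\ex^{9\lambda}\,k\cdot\xi\,\vol_8\,,
\end{equation}
so the last two terms of \eqref{step2} cancel. Since $r(k)$ is constant, \eqref{step1} becomes
\begin{equation}\label{main}
\cB(R,v)=\frac{16\pi^2}{\Lambda^3}\,r(v)\int_{M_8}\ex^{9\lambda}\vol_8=\frac{c^{(0)}}{3}\,r(v)\,,
\end{equation}
which is \eqref{intromain}.

Any trial R-symmetry can be written as $v=R+u$ with $r(u)=0$. Equation \eqref{main} gives $3\cB(R,R)=c^{(0)}$ and $\cB(R,u)=0$, and hence
\begin{equation}\label{expand}
\ctr(R+u)=c^{(0)}+3\cB(u,u)\,.
\end{equation}
This is stationary exactly when $u$ is orthogonal to $\ker r$. Since $u$ is also orthogonal to $R$, the condition is $u\in\ker\cB$. Conversely, \eqref{main} and $c^{(0)}\neq0$ imply $\ker\cB\subset\ker r$. We conclude that \emph{the critical points of $\ctr$ on $r(v)=1$ form the non-empty affine space $R+\ker\cB$, and $\ctr=c^{(0)}$ at each of them}. No non-degeneracy is needed to determine the central charge. If $\cB$ is non-degenerate then $R$, and in particular $\xi$, is determined as well, and
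\begin{equation}\label{inverse}
c^{(0)}=\frac{3}{\cB^{-1}(r,r)}\,.
\end{equation}

Equation \eqref{main} is the gravitational counterpart of the field theory relation between mixed R-anomalies and the charge of the supercharge \cite{BB1}. It is similar in form to the moment map conditions for $AdS_4$ and $AdS_5$ backgrounds in generalized geometry \cite{APW}.

\subsection{Equivariant localization}\label{sec:loc}

The Page charges drop out if
\begin{equation}\label{exact}
[\iota_kw]=0\in H^1(M_8,\R)\qquad\text{for all }(k,w)\in\cV\,.
\end{equation}
The one-form $\iota_kw$ vanishes on the fixed set $M_8^T$. Hence \eqref{exact} holds whenever $H^1(M_8,\R)\to H^1(M_8^T,\R)$ is injective, and in particular when $b_1(M_8)=0$. For $v=R$ it is the exactness condition assumed in \cite{GNS}.

Given \eqref{exact} we write $\iota_kw=\dd h$, with $h$ invariant, and define the polyform
\begin{equation}
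\fg\equiv\frac1\Lambda\Big[G_4+2\pi\,w+(2\pi)^2h\Big]\,,\qquad(\dd-2\pi\iota_k)\,\fg=0\,.
\end{equation}
The factors of $2\pi$ are chosen so that a line bundle with weight $b$ has equivariant Chern class $c_1+b(k)$. The top component of $\fg^3$ is $12\pi^2\Lambda^{-3}(G_4\wedge w^2+hG_4^2)$, while \eqref{flux} gives $\int hG_4^2=2\int\dd h\wedge G_7$. Comparing with \eqref{ctrial},
\begin{equation}\label{cubic}
\ctr=-\int_{M_8}\fg^3\,.
\end{equation}
The additive constant in $h$ does not contribute, since $\int G_4^2=0$. Thus $c^{(0)}$ is found by extremizing \eqref{cubic} over all $k$ with $r(k)=1$ and all equivariant completions of the flux class. By section~\ref{sec:trial} we may use any convenient representative of that class. The integral localizes \cite{BV,AB}. For example, if the fixed points $x$ are isolated then $\ctr=-\sum_x\fg(x)^3/(b_1b_2b_3b_4)|_x$.

The right hand side of \eqref{cubic} is the leading term of the inflow anomaly of \cite{BBMN}. It also appears in the localization of the eleven-dimensional action \cite{Odd}. The new statement is that its extremum equals the warped volume of every solution. At $v=R$ the polyform $\Lambda\fg$ is the completion $\Phi^F$ of \cite{GNS}, with its components rescaled, and
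\begin{equation}
c^{(0)}=-\frac{16\pi^2}{\Lambda^3}\int_{M_8}(\Phi^F)^3\,.
\end{equation}

\subsection{Observables}

\subsubsection*{Central charge}

Two solutions with the same $T$-action, spinor charge, magnetic flux class and Page charges have the same function $\ctr$, and so the same $c^{(0)}$. They need not be connected by a deformation. We also obtain an obstruction: these data can come from a solution only if $\ctr$ has a critical point on $r=1$, with positive critical value.

\subsubsection*{Rationality}

Suppose that \eqref{exact} holds and that the flux is quantized \cite{Witten}, so that $[G_4]/\Lambda\in H^4(M_8,\Q)$. We claim that $c^{(0)}\in\Q$.

For a $2\pi$-periodic generator $k$, the period of $2\pi\iota_kG_4$ over a three-cycle is, up to sign, the period of $G_4$ over the four-cycle swept out by the flow. The equations defining $\ft_0$ are therefore rational, and $\ft_0$ is the Lie algebra of a subtorus. We may replace $T$ by this subtorus without changing $\cV$. Polarizing \eqref{exact} then shows that $[G_4]/\Lambda$ and all classes in $H^2(M_8,\R)$ have completions in the Cartan model of $H_T^*(M_8,\R)$. The map $H_T^*(M_8)\to H^*(M_8)$ is defined over $\Q$. We can thus choose a rational lift $\fg_0$ of the flux class, and rational lifts $\hat\alpha_a$ of a rational basis of $H^2(M_8)$. Writing
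\begin{equation}
\fg=\fg_0(k)+z^a\hat\alpha_a(k)\,,
\end{equation}
the $z^a$ and the components of $k$ in a basis of $2\pi$-periodic generators are linear coordinates on $\cV$. Equivariant integration is defined over $\Q$, so \eqref{cubic} has rational coefficients in these coordinates, and so does $r$. The critical point equations are then a rational linear system. It is consistent by section~\ref{sec:proof}, and so has a rational solution, at which $\ctr=c^{(0)}$. This proves the claim. If $\cB$ is non-degenerate, this solution is $R$, and $\xi$ generates a circle action.

\subsubsection*{Conformal dimensions}

An M2-brane on a cycle $\Sigma_2$ calibrated by $W$ has dimension $\Delta=\frac{2\pi}{\Lambda}\int_{\Sigma_2}W$ \cite{BGS3,GNS}. If $\Sigma_2$ is a $T$-invariant surface, the pull-back of $\iota_kC_3$ to it vanishes, so $\int_{\Sigma_2}w$ is a linear function on $\cV$ that is invariant under \eqref{gauge}. For non-degenerate $\cB$, the extremal problem therefore fixes $\Delta$ too.

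\section{\texorpdfstring{$S^4$}{S4} bundles over four-manifolds}\label{sec:S4}

Let $\pi:M_8=S(E)\to B_4$ be the sphere bundle of an oriented rank five vector bundle, with $N\neq0$ units of flux through the fibre. The product of the base and fibre orientations is taken to be $\vol_8$. The torus acts by orthogonal automorphisms of $E$, and may act non-trivially on $B_4$. We assume \eqref{exact}, which is automatic if $b_1(B_4)=0$. Hats denote equivariant completions, and we omit pull-backs by $\pi$.

The Euler class $e$ of the vertical tangent bundle obeys $\pi_*\hat e=2$ and $\hat e^2=\hat p_2(E)$ \cite{BC}. By the Leray--Hirsch theorem, $[G_4]/\Lambda=\frac N2e+\gamma$ with $\gamma\in H^4(B_4,\R)$, and $H^2(M_8,\R)=H^2(B_4,\R)$. The condition $\int G_4^2=0$ gives $N\int_{B_4}\gamma=0$, so $\gamma=0$. The general completion is thus
\begin{equation}
\fg=\frac N2\hat e+\hat x\,,\qquad x\in H^2(B_4,\R)\,,
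\end{equation}
and integrating over the fibre gives
\begin{equation}
\ctr=-\frac{N^3}{4}\int_{B_4}\hat p_2(E)-3N\int_{B_4}x^2\,.
\end{equation}
The intersection form is non-degenerate, so $x=0$ at a critical point. Hence
\begin{equation}\label{S4}
c^{(0)}=\operatorname*{ext}_{r(k)=1}\left[-\frac{N^3}{4}\int_{B_4}\hat p_2(E)\right]\,.
\end{equation}
Up to the orientation convention, this is six times the large $N$ anomaly polynomial $\frac{N^3}{24}p_2(E)$ of the M5-brane \cite{HMM}, integrated equivariantly over $B_4$. The field theory prescription of \cite{BB2,HHTZ} therefore agrees with supergravity for every solution with this topology. This also justifies the extremization over weights performed in \cite{BGS2,BGS3}.

As a check, take the coassociative twist $E=\Lambda^2_+T^*B_4\oplus\R^2$, with $T=U(1)$ rotating $\R^2$. Equation \eqref{weights} fixes the weight to be $\pm2$, so $\hat p_2(E)=4p_1(\Lambda^2_+T^*B_4)$. In the orientation conventions of \cite{GNS} the bundle orientation is $-\vol_8$, and \eqref{S4} gives their result $c^{(0)}=N^3[P_1(B_4)+2\chi(B_4)]$.

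\section{\texorpdfstring{$S^2$}{S2} bundles over six-manifolds}\label{sec:S2}

\subsection{Geometry and fluxes}

Now let $\pi:M_8=\mathbb P(\mathcal O\oplus\mathcal L)\to B_6$, with bundle orientation $\vol_8$, and set $\ell=c_1(\mathcal L)$. We take $T=T_B\times U(1)$, where $U(1)$ rotates the fibre with weight $t$ and $T_B$ acts on $B_6$ with a chosen lift to $\mathcal L$. We again assume \eqref{exact}. The vertical Euler class obeys $\pi_*\hat e=2$ and $\hat e^2=\hat\ell^2$, where $\hat\ell$ includes the weight $t$. The flux class is
\begin{equation}
[G_4]/\Lambda=\fm+\tfrac12\,e\wedge\fn\,,\qquad\fn\in H^2(B_6,\R)\,,\quad\fm\in H^4(B_6,\R)\,.
\end{equation}
Its fibre integral is $\fn$, and its restrictions to the two pole sections are the classes $\fm_\pm=\fm\pm\frac12\ell\wedge\fn$ of \cite{GNS}. The condition $\int G_4^2=0$ becomes
\begin{equation}\label{compat}
\int_{B_6}\fn\wedge\fm=0\,.
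\end{equation}

Completions of the flux take the form $\fg=\hat\fm+\frac12\hat e\,\hat\fn$. Since $H^2(M_8,\R)=H^2(B_6,\R)\oplus\R\,e$, all currents with a given $k$ are obtained by varying the completions $\hat\fm$ and $\hat\fn$. Integrating \eqref{cubic} over the fibre gives
\begin{equation}\label{S2master}
\ctr=-\int_{B_6}\Big[3\,\hat\fn\,\hat\fm^2+\tfrac14\,\hat\ell^2\,\hat\fn^3\Big]\,.
\end{equation}
The critical value of this function is the central charge, whether or not $\xi$ acts on $B_6$.

\subsection{Central charge for a fibrewise R-symmetry}\label{sec:fibre}

Suppose first that $\xi$ only rotates the fibre, so that we may take $T=U(1)$. The pole sections carry all of $H^1(M_8,\R)$, so \eqref{exact} holds. Equation \eqref{weights} gives $r=\pm t/2$. The sign is immaterial because $\ctr$ is even in $v$, and we set $t=2$. Then
\begin{equation}
\hat\ell=\ell+2\,,\qquad\hat\fn=\fn+z\,,\qquad\hat\fm=\fm+x\,,
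\end{equation}
with $z\in\R$ and $x\in H^2(B_6,\R)$, and
\begin{equation}\label{fibretrial}
\ctr=-\int_{B_6}\Big[\fn^3+3z\,\ell\,\fn^2+\tfrac34z^2\ell^2\fn+3\,\fn\,x^2+6z\,\fm\,x\Big]\,.
\end{equation}
Up to a change of variables, this is the trial function studied in \cite{Gregory}. Writing $I\equiv\int_{B_6}\ell\,\fn^2$, the critical point equations are
\begin{equation}\label{fibrecrit}
\fn\wedge x=-z\,\fm\,,\qquad I+\int_{B_6}\Big[\tfrac12z\,\ell^2\fn+2\,\fm\,x\Big]=0\,,
\end{equation}
and substituting them in \eqref{fibretrial} gives
\begin{equation}
c^{(0)}=-\int_{B_6}\fn^3-\tfrac32\,zI\,.
\end{equation}

There are two cases, according to whether $\fm$ is in the image of the map $L_\fn=\fn\wedge\,\cdot\,$ from $H^2(B_6,\R)$ to $H^4(B_6,\R)$. If it is not, the first equation in \eqref{fibrecrit} forces $z=0$. If $\fm=\fn\wedge a$, then
\begin{equation}
\mathsf J\equiv\int_{B_6}\fn\wedge\left(a^2-\tfrac14\ell^2\right)
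\end{equation}
is independent of the choice of $a$. Moreover $\int\fm\,x=-z\int\fn\,a^2$, so the second equation in \eqref{fibrecrit} reads $I=2z\mathsf J$. We conclude that
\begin{equation}\label{fibreresult}
c^{(0)}=\begin{cases}\displaystyle-\int_{B_6}\fn^3-\frac{3I^2}{4\mathsf J}&\text{if }\fm\in\operatorname{im}L_\fn\text{ and }I\neq0\,,\\[3mm]
\displaystyle-\int_{B_6}\fn^3&\text{otherwise}\,.\end{cases}
\end{equation}
In the first case there is no solution unless $\mathsf J\neq0$.

When $L_\fn$ is invertible, $\mathsf J=\int L_\fn^{-1}(\fm_+)\wedge\fm_-$, and \eqref{compat} gives $\int\fn\wedge\fm_\pm=\pm\frac12I$. The first line of \eqref{fibreresult} is then the formula of \cite{GNS}. We have shown that it holds without the condition $S=P=0$, and \eqref{fibreresult} extends it to all fluxes.

\section{Specializations and explicit families}\label{sec:examples}

\subsection{Canonical fluxes on \texorpdfstring{$\Sigma_g\times B_4$}{Sigma x B4}}\label{sec:dP}

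We next allow the R-symmetry to act on the base. Let $B_6=\Sigma_g\times B_4$, where $B_4$ is a toric del Pezzo surface, and let $\mathcal L=K_{B_6}$. For K\"ahler--Einstein $B_4$, explicit solutions with this topology were constructed in \cite{GMMW}. We write
\begin{equation}
\rho=c_1(B_4)\,,\qquad d_B=\int_{B_4}\rho^2\,,\qquad\chi=2-2g\,,
\end{equation}
and let $\tau$ generate $H^2(\Sigma_g,\Z)$. We take fluxes built from $\rho$ and $\tau$,
\begin{equation}\label{canflux}
\fn=-(q\tau+N\rho)\,,\qquad\fm=\frac s2\left(N\rho^2-q\rho\,\tau\right)\,,\qquad qN\neq0\,.
\end{equation}
The form of $\fm$ is dictated by \eqref{compat}. We consider solutions for which $T=T_B\times U(1)$ satisfies the conditions of section~\ref{sec:susy}, where $T_B$ is the two-torus of $B_4$, lifted canonically to $K_{B_6}$. The fixed set consists of copies of $\Sigma_g$, so \eqref{exact} holds.

The spinor charge is fixed by regularity. Over a torus fixed point of $B_4$ with weights $b_1,b_2$, the fibre at the north pole has weight $t-b_1-b_2$. Up to an immaterial overall sign, \eqref{weights} then gives
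\begin{equation}
r=\tfrac12t-u\,,\qquad u\in\{0,\,b_1,\,b_2,\,b_1+b_2\}\,,
\end{equation}
with the same $u\in\ft_B^*$ at every fixed point. For any $k_B\in\ft_B$, one of the extrema of the moment map is attained at a fixed point where $b_1(k_B)\le0$ and $b_2(k_B)\leq0$. Hence $u(k_B)\le0$ for all $k_B$, and so $u=0$. The constraint $r=1$ is thus $t=2$.

Represent $\rho$ by an invariant K\"ahler form, and write its canonical completion as $\hat\rho=\rho+\mu$. Up to a sign convention, $\mu=\langle k_B,y\rangle$, where $y$ takes values in the anticanonical polygon
\begin{equation}
\mathcal P=\{y\in\R^2:\langle v_a,y\rangle\ge-1\}
\end{equation}
and the $v_a$ generate the fan. The measure $\rho^2$ pushes forward to a uniform measure on $\mathcal P$ \cite{DH}. Let $\bar y$ be its barycentre and $\Cov$ its covariance, which is a positive definite form on $\ft_B$. The barycentre is proportional to the Futaki invariant, and $\Cov$ to the Futaki--Mabuchi form \cite{Futaki,FM}. We define
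\begin{equation}
\beta\equiv\Cov^{-1}(\bar y,\bar y)\,,\qquad\bar\mu\equiv\langle k_B,\bar y\rangle\,,\qquad V\equiv\Cov(k_B,k_B)\,.
\end{equation}
The shifted completion $\tilde\rho\equiv\hat\rho-\bar\mu$ obeys
\begin{equation}\label{moments}
\int_{B_4}\tilde\rho^2=d_B\,,\qquad\int_{B_4}\tilde\rho^3=0\,,\qquad\int_{B_4}\tilde\rho^4=6d_BV\,.
\end{equation}
With $\theta\equiv\bar\mu-2$, the general trial R-symmetry is described by
\begin{align}
\hat\ell&=-(\tilde\rho+\theta+\chi\tau)\,,\qquad\hat\fn=-\big[q\tau+N(\tilde\rho+z)\big]\,,\nonumber\\
\hat\fm&=\frac s2\left(N\tilde\rho^2-q\tilde\rho\,\tau\right)+x_0\tau+\hat x\,,
\end{align}
where $z,x_0\in\R$ and $x\in H^2(B_4,\R)$ is arbitrary.

Using \eqref{moments}, the first term in \eqref{S2master} is determined by
\begin{equation}\label{firstterm}
-\int_{B_6}\hat\fn\,\hat\fm^2=-\tfrac32s^2qN^2d_BV+sN^2d_B\,zx_0+\int_{B_4}\Big[qx^2+N(2x_0-sqz)\rho\,x\Big]\,.
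\end{equation}
Two terms $\pm sqN\int\tilde\rho^2\hat x$ have cancelled here. The variables $x_0$ and $x$ appear nowhere else, and their critical point equations have the unique solution $x_0=sqz$, $x=-\frac12sNz\rho$. At this point \eqref{firstterm} equals $\frac34s^2qN^2d_B(z^2-2V)$. The second term in \eqref{S2master} follows from
\begin{equation}
-\int_{B_6}\hat\ell^2\,\hat\fn^3=3qN^2d_B\left(6V+\theta^2+4\theta z+z^2\right)+6\chi N^3d_B\left(2V+z^2+\theta z\right)\,.
\end{equation}
Introducing
\begin{equation}
\nu\equiv\frac{\chi N}{q}\,,\qquad A\equiv3s^2+1+2\nu\,,\qquad D\equiv3s^2-3-2\nu\,,
\end{equation}
which satisfy $A-(2+\nu)^2=D-\nu^2$, we arrive at
\begin{equation}\label{dPtrial}
\ctr=\tfrac34qN^2d_B\Big[Az^2+2(2+\nu)\theta z+\theta^2-2DV\Big]\,.
\end{equation}

Set $X\equiv(2+\nu)z+\theta$. Varying $z$ and $k_B$ gives
\begin{equation}\label{dPcrit}
Az+(2+\nu)\theta=0\,,\qquad X\,\bar y=2D\,\Cov(k_B,\cdot\,)\,.
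\end{equation}
The bracket in \eqref{dPtrial} is then $\theta X-\bar\mu X=-2X$, so that
\begin{equation}
c^{(0)}=-\tfrac32qN^2d_BX\,.
\end{equation}
In particular $X\neq0$. If $\bar y\neq0$, the second equation in \eqref{dPcrit} therefore requires $D\neq0$ and $k_B\neq0$. In other words, \emph{a non-zero Futaki invariant forces the R-symmetry to act on $B_4$}. If instead $\bar y=0$ and $D\neq0$, then $k_B=0$, and the assumption of section~\ref{sec:fibre} is a consequence of supersymmetry.

For $D\ne0$ we have
\begin{equation}
k_B=\frac{X}{2D}\Cov^{-1}\bar y\,,\qquad\theta=\frac{\beta X}{2D}-2\,,
\end{equation}
and the first equation in \eqref{dPcrit} gives $AX=(D-\nu^2)\theta$. Solving for $X$, we obtain
\begin{equation}\label{dPresult}
c^{(0)}=\frac{6qN^2d_B\,D\,(D-\nu^2)}{2AD-\beta\,(D-\nu^2)}
\end{equation}
whenever the denominator is non-zero. This is \eqref{introdP}. For $\beta=0$ it agrees with \eqref{fibreresult}, since the fluxes \eqref{canflux} have $\int\fn^3=-3qN^2d_B$, $I=-(2+\nu)qNd_B$ and $\mathsf J=\frac14Aqd_B$.

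The barycentre vanishes for $\mathbb{CP}^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$ and $dP_3$. The other two polygons are
\begin{equation}
dP_1:\ \ y_1,y_2\ge-1\,,\ \ |y_1+y_2|\le1\,,\qquad\quad dP_2:\ \ |y_1|,|y_2|\le1\,,\ \ y_1+y_2\le1\,.
\end{equation}
Both are symmetric under $y_1\leftrightarrow y_2$, so $\beta$ is the squared mean of $y_1+y_2$ divided by its variance. The mean and mean square are $\frac16$ and $\frac13$ for $dP_1$, and $-\frac4{21}$ and $\frac12$ for $dP_2$. Hence
\begin{equation}
\beta(dP_1)=\frac1{11}\,,\qquad\beta(dP_2)=\frac{32}{409}\,.
\end{equation}

\subsection{Genus one and the spindle solutions}

For $g=1$ we have $\nu=0$. In the notation of \cite{GNS}, with $m$ the Fano index, the fluxes are $N=\kappa q/m$ and $s=1+2p/(mq)$, and \eqref{dPresult} becomes
\begin{equation}\label{genusone}
c^{(0)}=\frac{9pq^3(p+mq)}{3p^2+3mpq+\left(1-\frac18\beta\right)m^2q^2}\,\frac{\kappa^2d_B}{m^2}\,.
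\end{equation}
At $\beta=0$ this is the central charge of the explicit solutions \cite{GMMWIIB,GNS}. The coefficient $1-\frac18\beta$ is $\frac{87}{88}$ for $dP_1$ and $\frac{405}{409}$ for $dP_2$. Solutions invariant under translations of the $T^2$ have type IIB duals, and for those with only five-form flux one could also use the extremal problem of \cite{CGMS}. There is no such duality for $g\neq1$.

The duality lets us test the dependence on $\beta$. Our derivation uses only Stokes' theorem and real equivariant cohomology, so it applies equally to orbifolds. Take $B_4$ to be the weighted projective plane with weights $p_1,p_2,p_3$, and let $E_1,E_2,E_3$ be their elementary symmetric polynomials, so that $d_B=E_1^2/E_3$. The polygon $\mathcal P$ is a triangle, in which the origin has barycentric coordinates $p_i/E_1$. These coordinates have mean $\frac13$ and covariance $\frac1{12}(\delta_{ij}-\frac13)$, and hence
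\begin{equation}
\beta=12\sum_{i=1}^3\Big(\frac{p_i}{E_1}-\frac13\Big)^2=8-\frac{24E_2}{E_1^2}\,.
\end{equation}
Choose $q=1$ and $s=(n_1+n_2)/(n_1-n_2)$, with $n_1-n_2=E_1$. The dual type IIB geometry is then an $S^5$ bundle over a spindle with orders $n_1,n_2$. The fluxes through the two pole copies of $B_4$ are $N_3/n_1$ and $N_3/n_2$, where $N_3=Nn_1n_2E_1/E_3$ is the number of D3-branes. We have $D=12n_1n_2/E_1^2$ and $A-\frac12\beta=12(n_1n_2+E_2)/E_1^2$, so \eqref{dPresult} gives
\begin{equation}
c^{(0)}=\frac{3E_3\,N_3^2}{n_1n_2\,(n_1n_2+E_2)}=\frac{6\,p_1p_2p_3\,N_3^2}{n_1n_2\left(n_1^2+n_2^2-p_1^2-p_2^2-p_3^2\right)}\,.
\end{equation}
Up to the sign convention for the $p_i$, this is the central charge of the explicit multi-charge anti-twist spindle solutions \cite{HHZ,BPS,FGS}. For unequal charges the agreement depends on the term proportional to $\beta$.

\subsection{A solution with electric periods}

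Finally we test the Page charge term in \eqref{introB}, on a solution where \eqref{exact} fails. Let $M_8=S^3_+\times S^3_-\times T^2$, with unit-period coordinates $z_1,z_2$ on $T^2$ \cite{dBPS}. The torus is generated by the $2\pi$-periodic Hopf vectors $k_\pm$ in the two $SU(2)$ R-symmetry groups, with $r(k_\pm)=1$. If $\eta_\pm$ are the corresponding connection one-forms, the fluxes satisfy
\begin{equation}
G_4=\frac{\Lambda}{4\pi^2}\sum_\pm Q_\pm\,\eta_\pm\wedge\dd\eta_\pm\wedge\dd z_1\,,\qquad\int_{M_8}\dd z_1\wedge G_7=-\Lambda^2Q_1\,.
\end{equation}
Here $Q_\pm$ and $Q_1$ are the M5-brane and M2-brane charges. The space $\cV$ is spanned by
\begin{equation}
v_\pm=\Big(k_\pm,\ \frac{\Lambda Q_\pm}{4\pi^2}\,\eta_\pm\wedge\dd z_1\Big)
\end{equation}
and by $(0,\dd z_1\wedge\dd z_2)$, which lies in $\ker\cB$. The first term in \eqref{introB} vanishes, and the second gives $\cB(v_\pm,v_\pm)=2Q_1Q_\pm$ and $\cB(v_+,v_-)=0$. Applying \eqref{inverse} on $\cV/\ker\cB$,
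\begin{equation}
c^{(0)}=\frac{6\,Q_1Q_+Q_-}{Q_++Q_-}\,,
\end{equation}
which is the large $\mathcal N=4$ central charge \cite{dBPS}. This value and the two levels were recently derived from eleven dimensions in \cite{Chae}. Here they follow from the same pairing as in all the previous examples.

\section{Discussion}\label{sec:discussion}

We have shown that the warped volume of any compact, source-free $\mathcal N=(2,0)$ $AdS_3$ solution of M-theory is the critical value of a topological quadratic function. The mechanism is that the integrated spinor charge and the topological pairing with the R-current reduce to the same local expression, \eqref{step1}. Magnetic flux and Page charge enter through a single pairing, so solutions with and without electric periods are treated together.

The result has three limitations. First, it is a two-derivative statement. It does not establish the corrections from $C_3\wedge X_8$ computed in \cite{GNS,Gregory}, although it proves the leading order extremization about which the corrections of \cite{Gregory} are expanded. Secondly, explicit brane sources would add boundary terms to the integrations by parts, and we have not analysed these. Thirdly, the conditions we find are necessary for a solution to exist, but we have not shown that they are sufficient. In particular, \eqref{dPresult} for $dP_1$ and $dP_2$ gives the central charge of solutions that, to our knowledge, have not been constructed.

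There is a close parallel with Sasaki--Einstein geometry, where the Futaki invariant of $dP_1$ and $dP_2$ obstructs the regular Reeb vector, and the obstruction is removed by extremizing the volume \cite{MSY}. It would be interesting to know whether, for suitable fluxes, the critical points of section~\ref{sec:dP} are likewise realized by smooth solutions. That would require going beyond the cohomogeneity one constructions of \cite{GMMW,GregoryNP}.

\appendix

\section{Two divergence identities}\label{app}

Here we derive \eqref{divJ} and \eqref{divphi} from \eqref{KSE} and \eqref{AKSE}. For a real matrix $Y$ write $\langle Y\rangle\equiv\mathrm{Im}(\bar\epsilon Y\epsilon)$. This vanishes if $Y$ is symmetric, so among the antisymmetrized products of gamma matrices only those of rank $2,3,6,7$ contribute. Their values are
\begin{equation}
\langle\gamma_{mn}\rangle=J_{mn}\,,\quad\langle\gamma_{mnp}\rangle=\varphi_{mnp}\,,\quad\langle\gamma_{mn}\gamma_9\rangle=\omega_{mn}\,,\quad\langle\gamma_m\gamma_9\rangle=-2\xi_m\,.
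\end{equation}
Contracting \eqref{KSE} with $\gamma^m$ gives $\gamma^m\nabla_m\epsilon=\mathcal D\epsilon$, where
\begin{equation}
\mathcal D=-\slashed F-\tfrac74\slashed f\gamma_9+4\gamma_9\,.
\end{equation}

\subsubsection*{The divergence of $J$}

Set $Y_n\equiv\frac16F_{npqr}\varphi^{pqr}$ and $Z_n\equiv\omega_{np}f^p$. Then
\begin{equation}
\langle\mathcal A_n\rangle=-\tfrac14Y_n-\tfrac14Z_n-\xi_n\,,\qquad\langle\gamma_n\mathcal D\rangle=-Y_n-\tfrac74Z_n-8\xi_n\,.
\end{equation}
The first of these was used in \eqref{step2}. Since $\gamma_{mn}=g_{mn}-\gamma_n\gamma_m$,
\begin{equation}
\nabla^mJ_{mn}=2\langle\mathcal A_n-\gamma_n\mathcal D\rangle=\tfrac32Y_n+3Z_n+14\xi_n\,.
\end{equation}
Multiplying \eqref{AKSE} by $\bar\epsilon\gamma_n$ and taking the imaginary part gives
\begin{equation}
9\,\partial^m\lambda\,J_{mn}=-\tfrac32Y_n-3Z_n-18\xi_n\,.
\end{equation}
The sum of these two equations is \eqref{divJ}.

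\subsubsection*{The divergence of $\varphi$}

Let $w$ be any two-form. Since $\frac12w^{np}\gamma_{mnp}=\slashed w\gamma_m+w_{mp}\gamma^p$,
\begin{equation}
\tfrac12w^{np}\nabla^m\varphi_{mnp}=2\big\langle\slashed w\,\mathcal D+w^{mp}\gamma_p\mathcal A_m\big\rangle\,.
\end{equation}
Define
\begin{equation}
U\equiv\tfrac1{6!}(w\wedge F)_{m_1\cdots m_6}\langle\gamma^{m_1\cdots m_6}\rangle\,,\qquad
U'\equiv\tfrac14w^{mn}F_{mnpq}J^{pq}\,,\qquad
U''\equiv f^mw_{mn}\xi^n\,.
\end{equation}
The Clifford algebra gives
\begin{gather}
\langle\slashed w\slashed F\rangle=U-U'\,,\qquad
\tfrac16w^{mp}F_{mnqr}\langle\gamma_p\gamma^{nqr}\rangle=2U'\,,\nonumber\\
\langle\slashed w\slashed f\gamma_9\rangle=w^{mp}f^n\langle\gamma_p\gamma_{nm}\gamma_9\rangle=2U''\,,\qquad
w^{mp}\langle\gamma_p\gamma_m\gamma_9\rangle=-2\,w\cdot\omega\,,
\end{gather}
and therefore
\begin{equation}
\tfrac12w^{np}\nabla^m\varphi_{mnp}=-2U+U'-6U''+6\,w\cdot\omega\,.
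\end{equation}
Multiplying \eqref{AKSE} by $\bar\epsilon\slashed w$ and taking the imaginary part gives
\begin{equation}
3\,w^{np}\partial^m\lambda\,\varphi_{mnp}=U-U'+4U''-6\,w\cdot\omega\,.
\end{equation}
Adding the last two equations,
\begin{equation}\label{divphilocal}
\tfrac12w^{np}\nabla^m\left(\ex^{6\lambda}\varphi_{mnp}\right)=-\ex^{6\lambda}\left(U+2U''\right)\,.
\end{equation}
Now $\gamma_{123456}=-\gamma_9\gamma_{78}$ implies $U\vol_8=-w\wedge F\wedge\omega$. Also $U''=-f\cdot\iota_\xi w$, so $U''\vol_8=\iota_\xi w\wedge*f$. Integrating \eqref{divphilocal} by parts over $M_8$ then gives \eqref{divphi}.

\end{document}
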